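\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kB}{k\overline{B}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\Large\bf A short proof of the semi-simple quotient\\[1mm] theorem for biset functors}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{.5cm}

\begin{footnotesize}
\noindent{\bf Abstract:} Fix a field $k$ and a finite group $H$. Bouc, Stancu and Th\'evenaz showed that the largest semi-simple quotient of the biset functor $\kB(-,H)$ is obtained by factoring out the kernel of a bilinear form, and they gave a rank formula for the evaluations of simple functors. We give a short, self-contained proof of these results. It rests on the action of bisets on a single vector and on Nakayama's argument, and it does not use the classification of simple biset functors. It works over every field, and it shows that $\dim S_{H,V}(G)$ is the rank of a form built from one matrix coefficient of~$V$.

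\bigskip
\noindent{\bf AMS Subject Classification:} 19A22, 20C20.\par
\noindent{\bf Key words:} biset functor, double Burnside ring, bilinear form, Jacobson radical.
\end{footnotesize}


\section{Introduction}
\noindent
Fix a field $k$ and a finite group $G$. The simple modules of the double Burnside ring $kB(G,G)$ are the non-zero evaluations at $G$ of Bouc's simple biset functors $S_{H,V}$, where $H$ is a finite group and $V$ is a simple $k\Out(H)$-module \cite{Bo1,Bo2}. These evaluations are hard to determine, and bilinear forms are one of the few general tools. Bouc expressed $\dim S_{H,V}(G)$ as the rank of a form when $V$ is trivial (Section~8.2 in~\cite{Bo1}), and Webb indicated a related method (Section~11.2 in~\cite{We}).

The general case is due to Bouc, Stancu and Th\'evenaz~\cite{BST}. They work with the quotient $\kB(-,H)$ of the representable functor $kB(-,H)$ by the bisets which factor through a proper subquotient of~$H$. Each symmetric quotient algebra $E$ of $k\Out(H)$ gives bilinear forms on the spaces $\kB(X,H)$, with right kernels $R(X,H)$, and
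$$\kB(-,H)/R(-,H)\cong S_{H,E}$$
by their Theorem~6.2. Over a splitting field, the choice $E=\End_k(V)$ yields a formula for $\dim S_{H,V}(G)$ (their Theorem~7.1). Their main result, Theorem~8.1, treats the case where $E$ is $k\Out(H)$ modulo its radical. It states that $\kB(-,H)/R(-,H)$ is the largest semi-simple quotient of $\kB(-,H)$, and it gives the decomposition into simple functors.

This note proves all three theorems by a shorter route, with two steps. First, $R(-,H)$ is the kernel of the map which lets bisets act on one vector, namely $1_E\in S_{H,E}(H)$. Second, the identity of $H$ generates $\kB(-,H)$, so Nakayama's argument in $k\Out(H)$ places $R(-,H)$ inside every maximal subfunctor. The first step replaces the standard functors, the exact sequences of tensor products and the invariance properties of the form used in~\cite{BST}. The second replaces their analysis of the simple quotients of $\kB(-,H)$, which depends on the parametrization of simple functors by minimal groups, on the factorization of transitive bisets, and on a comparison of multiplicities.

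The ingredients are classical. The construction and the lemma of Section~2 go back to~\cite{Bo1}; see also Section~2 in~\cite{BST} and in~\cite{BT}. The equivalences in the proof of Theorem~\ref{kernel} are adapted from those which end the proof of Theorem~6.2 in~\cite{BST}. Detecting the radical of a representable functor in an endomorphism ring is the idea behind Kelly's radical of a category~\cite{Ke}, as explained in Sections~2 and~3 of~\cite{Kr}. Our contribution is to combine these ideas into a direct proof, and every step taken from them is proved below.

Section~2 recalls the functors $S_{H,W}$. In Section~3 we compute the kernel of the form, for a class of forms wider than that of~\cite{BST}. The dimension formulas follow in Section~4, and the main theorem is proved in Section~5.


\section{The functor attached to a module}
\noindent
From now on, $k$ is an arbitrary field and $H$ is a fixed finite group. For finite groups $X$ and $Y$, let $kB(X,Y)$ be the finite-dimensional vector space with basis the isomorphism classes of transitive $(X,Y)$-bisets. Under the product of bisets, these spaces form a $k$-linear category in which $kB(X,Y)$ consists of the morphisms from $Y$ to~$X$. Taking opposite bisets gives linear bijections $kB(X,Y)\to kB(Y,X)$, $\alpha\mapsto\alpha\op$, which reverse products.

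A {\it biset functor\/} $F$ is a $k$-linear functor from this category to $k$-vector spaces. We write $\alpha\cdot y$ for $F(\alpha)(y)$. The functor $F$ is {\it semi-simple\/} if it is a direct sum of simple functors, and its {\it Jacobson radical\/} is the intersection of its maximal subfunctors.

Let $kI(X,H)$ be the span of the products $\alpha\beta$ with $\alpha\in kB(X,K)$ and $\beta\in kB(K,H)$, where $K$ runs over the proper subquotients of~$H$. This defines a subfunctor of $kB(-,H)$, and $kI(H,H)$ is a two-sided ideal of $kB(H,H)$. Put
$$\kB(-,H)=kB(-,H)/kI(-,H)\,,\qquad \Lambda=\kB(H,H)\,,$$
and write $\overline\psi$ for the class of $\psi\in kB(X,H)$. The algebra $\Lambda$ is isomorphic to $k\Out(H)$ (Section~4.3 in~\cite{Bo2}), but our proofs only need that it is finite-dimensional. We regard $\Lambda$-modules as $kB(H,H)$-modules.

For a $kB(H,H)$-module $W$, consider the functor
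$$L_{H,W}=kB(-,H)\otimes_{kB(H,H)}W\,,$$
whose evaluation at $H$ is $W$. Let $J_{H,W}(X)$ be the set of elements of $L_{H,W}(X)$ killed by every $\phi\in kB(H,X)$. This defines a subfunctor, because $\phi\cdot(\alpha\cdot x)=(\phi\alpha)\cdot x$. It vanishes at $H$, as one sees by taking $\phi=\id$. By definition,
$$S_{H,W}=L_{H,W}/J_{H,W}\,.$$
Thus $S_{H,W}(H)=W$, and the construction gives two properties:
\begin{itemize}
\item[(a)] $S_{H,W}(X)$ is spanned by the elements $\psi\cdot w$, with $\psi\in kB(X,H)$ and $w\in W$.
\item[(b)] An element $s\in S_{H,W}(X)$ is zero if and only if $kB(H,X)\cdot s=0$.
\end{itemize}

\begin{lemma}\label{simple}
We have $S_{H,W\oplus W'}\cong S_{H,W}\oplus S_{H,W'}$. If $V$ is a simple module, then $S_{H,V}$ is a simple functor.
\end{lemma}

\begin{proof}
The tensor product commutes with direct sums, and a pair is killed by $\phi$ exactly when both its components are. This gives the first claim. By~(b), a non-zero subfunctor of $S_{H,V}$ is non-zero at $H$. It therefore contains $V$, and by~(a) it is the whole functor.
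\end{proof}


\section{The kernel of the bilinear form}
\noindent
Let $W$ be a $\Lambda$-module, $w$ an element of $W$, and $\xi:W\to k$ a linear form. We call the triple $(W,w,\xi)$ {\it admissible\/} if $w$ generates $W$ and $\Ker\xi$ contains no non-zero submodule. For every finite group $X$, define a bilinear form on $\kB(X,H)$ by
$$\langle\overline\phi,\overline\psi\rangle_X=\xi(\phi\op\psi\cdot w)\,.$$
This is well defined: if $\phi$ or $\psi$ factors through a proper subquotient of $H$, then so does $\phi\op\psi$, which then acts by zero on~$W$. We denote by $R(X,H)$ the right kernel of the form, that is, the set of all $\overline\psi$ such that $\langle-,\overline\psi\rangle_X=0$.

\begin{examples}\label{triples}
(1) Let $\pi:kB(H,H)\to E$ be the projection onto a quotient algebra of $\Lambda$. Call a linear form $\tau:E\to k$ {\it non-degenerate\/} if the bilinear form $(a,b)\mapsto\tau(ab)$ is non-degenerate. Then $\Ker\tau$ contains no non-zero left ideal, so $(E,1_E,\tau)$ is admissible, and
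$$\langle\overline\phi,\overline\psi\rangle_X=\tau\pi(\phi\op\psi)\,.$$
The forms of~\cite{BST} are those for which, in addition, $\tau(ab)=\tau(ba)$.

(2) If $V$ is a simple $\Lambda$-module, then $(V,v,\xi)$ is admissible for any $v\neq0$ and any $\xi\neq0$.
\end{examples}

\begin{theorem}\label{kernel}
Let $(W,w,\xi)$ be admissible. The rule $\overline\psi\mapsto\psi\cdot w$ defines a surjective morphism $\kB(-,H)\to S_{H,W}$ with kernel $R(-,H)$. In particular, $R(-,H)$ is a subfunctor and
$$\kB(-,H)/R(-,H)\cong S_{H,W}\,.$$
\end{theorem}

\begin{proof}
The rule $\psi\mapsto\psi\cdot w$ is a morphism $kB(-,H)\to S_{H,W}$. It is surjective by~(a), since $w$ generates $W$. Given $\psi\in kB(X,H)$, the set $U=kB(H,X)\psi\cdot w$ is a submodule of $W$, and
$$\overline\psi\in R(X,H)\iff\xi(U)=0\iff U=0\iff\psi\cdot w=0\,.$$
The first equivalence holds because every element of $kB(H,X)$ is an opposite~$\phi\op$, the second by admissibility, and the third by~(b). So the kernel of the morphism is the inverse image of $R(-,H)$ in $kB(-,H)$, and the theorem follows.
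\end{proof}

For the triples of Example~\ref{triples}(1), this contains Theorem~6.2 of~\cite{BST}.


\section{The dimension of an evaluation}
\noindent
Evaluating Theorem~\ref{kernel} at a group $G$ gives two rank formulas. The first is Theorem~7.1 of~\cite{BST}. The second needs no assumption on the field and involves no division.

\begin{corollary}\label{dimension}
Let $V$ be a simple $k\Out(H)$-module and let $G$ be a finite group.
\begin{enumerate}
\item Suppose that $k\Out(H)\to\End_k(V)$ is surjective, as happens when $k$ is a splitting field for $\Out(H)$. Then the form $\tr_V(\phi\op\psi)$ on $\kB(G,H)$ has rank $\dim V\cdot\dim S_{H,V}(G)$.
\item For any non-zero $v\in V$ and any non-zero linear form $\xi$ on $V$, the form $\xi(\phi\op\psi\cdot v)$ on $\kB(G,H)$ has rank $\dim S_{H,V}(G)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The rank of a form is the codimension of its right kernel. By Theorem~\ref{kernel}, the form of an admissible triple $(W,w,\xi)$ therefore has rank $\dim S_{H,W}(G)$. For~(2), take the triple $(V,v,\xi)$. For~(1), take $(\End_k(V),\id,\tr)$ and apply Lemma~\ref{simple}, noting that $\End_k(V)$ is a direct sum of $\dim V$ copies of~$V$.
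\end{proof}


\section{The largest semi-simple quotient}
\noindent
We now take $E=\Lambda/\Rad(\Lambda)$, where $\Rad$ denotes the Jacobson radical. As a left module,
$$E\cong\bigoplus_{i=1}^r m_i\cdot V_i\,,$$
where $V_1,\dots,V_r$ are the simple $k\Out(H)$-modules and $m_i\cdot V_i$ is a direct sum of $m_i$ copies of~$V_i$. Choose any non-degenerate linear form $\tau$ on $E$, and let $R(-,H)$ be the kernel attached to $(E,1_E,\tau)$.

In the setting of~\cite{BST}, the field $k$ is a splitting field for $\Out(H)$, so that $E\cong\prod_i\End_k(V_i)$ and $m_i=\dim V_i$, and $\tau$ is the sum of the traces. Remark~\ref{field} below provides a form $\tau$ over any field.

\begin{theorem}\label{main}
\leavevmode
\begin{enumerate}
\item The functor $\kB(-,H)/R(-,H)$ is semi-simple, and
$$\kB(-,H)/R(-,H)\cong S_{H,E}\cong\bigoplus_{i=1}^r m_i\cdot S_{H,V_i}\,.$$
\item $R(-,H)$ is the Jacobson radical of $\kB(-,H)$, and every morphism from $\kB(-,H)$ to a semi-simple functor vanishes on $R(-,H)$. Hence the functor in~{\rm(1)} is the largest semi-simple quotient of $\kB(-,H)$.
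\end{enumerate}
\end{theorem}

\begin{proof}
(1) Combine Theorem~\ref{kernel} with Lemma~\ref{simple}.

(2) Write $P=\kB(-,H)$ and $R=R(-,H)$. At the group $H$, the morphism of Theorem~\ref{kernel} is the projection $\Lambda\to E$, so $R(H)=\Rad(\Lambda)$.

Suppose that a maximal subfunctor $M$ of $P$ does not contain $R$. Then $M+R=P$, and evaluation at $H$ gives $1_\Lambda=u+x$ with $u\in M(H)$ and $x\in\Rad(\Lambda)$. The element $u=1_\Lambda-x$ is invertible and $M(H)$ is a left ideal of $\Lambda$, so $1_\Lambda\in M(H)$. But every element $\overline\psi$ of $P(X)$ equals $\psi\cdot1_\Lambda$. Thus $M=P$, a contradiction.

So $R$ lies in every maximal subfunctor. It is also an intersection of maximal subfunctors, namely the kernels of the projections onto the simple summands in~(1). Hence $R$ is the Jacobson radical. Finally, a morphism from $P$ to a simple functor is zero or has maximal kernel, so it vanishes on $R$. The same then holds for a morphism to a direct sum of simple functors.
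\end{proof}

This contains Theorem~8.1 of~\cite{BST}. The description of the simple modules for the double Burnside ring (Corollary~8.2 and Proposition~8.3 there) also follows without the classification of simple functors.

\begin{corollary}\label{modules}
For every finite group $G$, the $kB(G,G)$-module
$$\kB(G,H)/R(G,H)\cong\bigoplus_{i=1}^r m_i\cdot S_{H,V_i}(G)$$
is semi-simple, each $S_{H,V_i}(G)$ being simple or zero. As $H$ runs over the subquotients of $G$, every simple $kB(G,G)$-module occurs in one of these modules.
\end{corollary}

\begin{proof}
If $S$ is a simple functor, any non-zero element of $S(G)$ generates $S$, hence generates $S(G)$ as a module. The first claim therefore follows from Theorem~\ref{main}(1).

Let $T$ be a simple $kB(G,G)$-module. Lemma~\ref{simple}, applied to the group $G$, gives a simple functor $S=S_{G,T}$ with $S(G)=T$. Choose a subquotient $H$ of $G$ of least order with $S(H)\neq0$, and a non-zero $v\in S(H)$. As $S$ vanishes on the proper subquotients of $H$, the rule $\overline\psi\mapsto\psi\cdot v$ is a well-defined morphism $\kB(-,H)\to S$. It is non-zero, hence surjective, and it vanishes on $R(-,H)$ by Theorem~\ref{main}(2). So $T$ is a quotient of $\kB(G,H)/R(G,H)$.
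\end{proof}

The submodule $R(G,H)$ can be strictly larger than the radical of the module $\kB(G,H)$; see Example~13.5 in~\cite{BST} and Proposition~1.1 in~\cite{Ro}.

\begin{remark}\label{field}
Over any field, write $E=\prod_i M_{n_i}(D_i)$ with division algebras $D_i$. Choose non-zero $k$-linear forms $\ell_i$ on $D_i$ and put $\tau(a)=\sum_i\ell_i(\tr a_i)$. Suppose that $a_i$ has a non-zero entry $d$ in position $(p,q)$, and let $e_{qp}$ denote the matrix unit of the $i$-th factor. Then $\tau(c\,e_{qp}\,a)=\ell_i(cd)$, which is non-zero for some $c\in D_i$. Hence $\tau$ is non-degenerate. For $D_i=k$ and $\ell_i=\id$, it is the sum of the traces.
\end{remark}


\end{document}
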